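\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tw}{t_{\rm w}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Aging and Memory Effects as a Measure of Cluster Size in Superspin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dip in the zero-field-cooled magnetization, left by a stop of the cooling, is the accepted way to tell a superspin glass from a superparamagnet. However, independent pairs of particles already produce such a dip. We show analytically that this experiment is the first of a sequence of exact null tests $W_m$, in which the dip is antisymmetrized over the durations of $m$ stops. For independent clusters of at most $n$ superspins, $W_m$ vanishes when $m\ge2^{n-1}$, for any distribution of barriers, moments and couplings and any probing field. The threshold is exact: for every coupling matrix whose largest cluster has $n$ superspins, all lower $W_m$ are generically nonzero. Thus four runs can exclude every ensemble of pairs, and 48 runs every ensemble of triples. No null test that varies only waiting times is shorter, and for commensurate times every such test is a combination of ours. The random energy model violates all the tests, so no ensemble of clusters of bounded size reproduces its memory effects.
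\end{abstract}

\maketitle

\section{Introduction}

Glassy materials keep a record of their thermal history. Their response depends on the time spent at low temperature,\cite{Struik,Lundgren} and a halt of the cooling can be read back on reheating.\cite{Jonason} The same protocols are routinely applied to magnetic nanoparticles, whose moments are called superspins. There the interpretation is delicate, because independent superspins with different anisotropy barriers already relax over many decades. For example, the field-cooled (FC) memory reported by Sun et al.\cite{Sun} turned out to need no interaction.\cite{Comments}

Sasaki, J\"onsson, Takayama and Mamiya\cite{Sasaki} found two features of a superspin glass which independent two-state superspins cannot imitate. These are memory in the zero-field-cooled (ZFC) magnetization, and an FC magnetization that does not increase on cooling. The first has become the standard evidence of glassy freezing,\cite{Bandyopadhyay,Suzuki,Bisht} and it is still used in this way.\cite{Biswal} Its strength is that it is a null test: the signal of a superparamagnet is zero whatever the distribution of particle sizes.

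The difficulty is that real samples contain aggregates, and that one particle may have several inequivalent energy minima, as noted in Ref.~\onlinecite{Sasaki}. ZFC memory excludes neither. The number of correlated superspins can be estimated from the field dependence of aging,\cite{Joh,Wandersman} but this requires an assumption on how the field lowers the barriers. We therefore ask for a null test which excludes all ensembles of independent clusters up to a given size. We construct one for every size, determine exactly which systems pass it, and show that it cannot be shortened. The ZFC criterion of Ref.~\onlinecite{Sasaki} is the case of size one.

Several earlier ideas enter. Multiple waiting times are used in spectroscopy to separate heterogeneous from homogeneous relaxation.\cite{Berg} The number of states of one system can be bounded from its time evolution,\cite{Wolf} but such a bound cannot distinguish one large system from many different small ones. Matrix polynomial identities give bounds that survive mixing, as Navascu\'es and V\'ertesi showed for matrix product states.\cite{Navascues} Our antisymmetrization is the mechanism of the classical Capelli identity,\cite{Rowen} and our count of runs is related to known bounds on the number of terms in algebraic identities.\cite{Sparse} To our knowledge, the aging protocols and the results on superspin dynamics given below are new.

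In section~\ref{sec:2} we treat independent clusters, construct the tests and prove that they are complete. In section~\ref{sec:3} we turn to general interacting systems and to the random energy model. Section~\ref{sec:4} collects the results and their limitations.

\section{Slow Dynamics in Independent Clusters}
\label{sec:2}

\subsection{Model and master equation}

We add couplings $J_{ij}=J_{ji}$, with $J_{ii}=0$, to the two-state model of Ref.~\onlinecite{Sasaki}. A sample consists of finitely many superspins $S_i=\pm1$. Superspin $i$ has the anisotropy barrier $K_i$ and the moment $\mu_iS_i$ along the field $h$. It flips at the rate
\begin{align}
w_i(S)&=\frac{1}{2\tau_0}\exp\Big[-\frac{E_i(S)+\mu_ihS_i}{T}\Big],\\
E_i(S)&=K_i+S_i\sum_jJ_{ij}S_j .
\end{align}
These rates obey detailed balance for the energy $H=-\sum_{i<j}J_{ij}S_iS_j-h\sum_i\mu_iS_i$. A {\it bond} is a pair with $J_{ij}\neq0$, and a {\it cluster} is a connected component of the graph of bonds. Every run starts from the completely random state.

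As long as $h=0$, the configurations $S$ and $-S$ are equally probable. A cluster of $n$ superspins then has
\begin{equation}
d=2^{n-1}
\end{equation}
states $a=\{S,-S\}$. Their probabilities obey $\partial_t\ket{p}=L(T)\ket{p}$, with
\begin{equation}
L(T)=\frac1{2\tau_0}\sum_{i,a}e^{-E_i(a)/T}(F_i-1)\ket{a}\bra{a},
\label{eq:L}
\end{equation}
where $F_i$ flips superspin $i$. We put $\bra{1}=\sum_a\bra{a}$ and let $Z$ be the space of vectors with $\langle1|v\rangle=0$. It has dimension $d-1$ and is preserved by the dynamics at every temperature. By detailed balance, $Z$ has a basis of eigenvectors $\ket{\phi_k}$ of $L(T)$, with eigenvalues $-\lambda_k(T)<0$ and dual vectors $\bra{\psi_k}$.

A run contains $m$ {\it stops} in zero field, at temperatures $T_j$ and with durations $t_j\ge0$. Before, between and after them come the {\it transfers} $U_0,\dots,U_m$. Each is a finite, possibly empty, sequence of constant-temperature steps in zero field. The run ends with a {\it readout}, a finite sequence of steps of arbitrary $T$ and $h$, after which the total moment $M(t_1,\dots,t_m)$ is measured. One cluster contributes
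\begin{equation}
\bra{f}U_me^{t_mL(T_m)}\cdots U_1e^{t_1L(T_1)}U_0\ket{p_0},
\label{eq:M}
\end{equation}
where $p_0$ is uniform and $f(a)$ is the mean final moment when the readout starts from $a$. Only the $t_j$ differ between the runs that we compare.

Two elementary facts are used repeatedly.
\begin{itemize}
\item[(i)] A nontrivial real combination of $q$ distinct real exponentials has at most $q-1$ real zeros, by Rolle's theorem. In particular $\det[e^{-\lambda_jt_i}]\ne0$ for distinct $\lambda_j$ and distinct $t_i$.
\item[(ii)] For a given number of steps, $M$ is analytic in all parameters of the sample and of the protocol. A combination of runs which is nonzero for one choice of parameters is therefore nonzero for almost every choice.
\end{itemize}

\subsection{ZFC and FC magnetizations of pairs}

We first check that pairs show both features proposed in Ref.~\onlinecite{Sasaki}. Take two identical superspins with coupling $J\ne0$, and let $P$ be the probability that they are parallel. To first order in $h$,
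\begin{align}
\dot P&=-\alpha P+\beta(1-P),\\
\dot M&=-\alpha M+\frac{2\mu^2h}{T}\,[\alpha P+\beta(1-P)],
\end{align}
where $\alpha=\tau_0^{-1}e^{-(K+J)/T}$ and $\beta=\tau_0^{-1}e^{-(K-J)/T}$.

On cooling, $P_{\rm eq}=1/(1+e^{-2J/T})$ moves monotonically away from $1/2$, and $P$ lags behind it. A stop therefore produces a change $\delta P$ with the sign of $J$. This sign persists, since afterwards $\delta\dot P=-(\alpha+\beta)\delta P$. During the readout,
\begin{equation}
\delta\dot M=-\alpha\,\delta M+\frac{2\mu^2h}{T}(\alpha-\beta)\,\delta P .
\end{equation}
For $h>0$ the source term is negative for both signs of $J$. Hence the stop lowers the ZFC magnetization, and averaging over $K$, $J$ and $\mu$ cannot cancel the effect.

In slow field cooling $M$ follows $4\mu^2hP_{\rm eq}/T$ until the pair is blocked. For $J<0$ and $T<|J|$ this value decreases on cooling. Neither feature thus requires more than two superspins.

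\subsection{Memory effects with permuted stops}

Now let all $m$ stops have the same temperature. We choose distinct times $t_1,\dots,t_m$ and an extra waiting time $\tw>0$, and define
\begin{align}
W_m=\sum_\sigma{\rm sgn}\,\sigma\,\big[&M(t_{\sigma(1)}+\tw,t_{\sigma(2)},\dots,t_{\sigma(m)})\nonumber\\
&-M(t_{\sigma(1)},t_{\sigma(2)},\dots,t_{\sigma(m)})\big],
\label{eq:W}
\end{align}
where $\sigma$ runs over all permutations. This takes $2\,m!$ runs. The bracket is a memory dip, and $W_1$ is the usual ZFC memory signal. The next signal is
\begin{align}
W_2={}&M(t_1+\tw,t_2)-M(t_1,t_2)\nonumber\\
&-M(t_2+\tw,t_1)+M(t_2,t_1).
\end{align}
Our first result is the following.

\medskip\noindent
{\bf (A)} {\it If no cluster has more than $n$ superspins, then $W_m=0$ for all $m\ge2^{n-1}$, for any barriers, moments, couplings, transfers and readout.}
\medskip

To see this, consider one cluster, with $d$ states. In the bracket of Eq.~(\ref{eq:W}) the vector entering the first stop is $(e^{\tw L}-1)U_0\ket{p_0}$. It lies in $Z$, and all later evolution keeps it there. At every stop we may therefore insert $e^{tL}=\sum_{k=1}^{d-1}e^{-\lambda_kt}\ket{\phi_k}\bra{\psi_k}$. The cluster contributes
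\begin{equation}
\sum_{k_1,\dots,k_m=1}^{d-1}A_{k_1\dots k_m}\det\big[e^{-\lambda_{k_j}t_i}\big]_{i,j=1}^m,
\end{equation}
with amplitudes $A$ independent of the $t_i$. For $m\ge d$ two of the $k_j$ coincide, so every determinant is zero. Since each cluster gives zero separately, so does the sample.

Only the number of states, spin-reversal symmetry and detailed balance were used. The conclusion $W_m=0$ for $m\ge d$ therefore holds also for other transition rates, for continuous temperature ramps, and for particles hopping among at most $d$ pairs of opposite anisotropy minima. Conversely, a measured $W_m\ne0$ in our model implies a cluster of size
\begin{equation}
n\ge1+\log_2(m+1).
\end{equation}

\subsection{Completeness of the tests}
\label{sec:complete}

Could a simpler experiment do the same job? Fix any number $m$ of stops, whose temperatures may now differ. By a {\it null test for size $n$} we mean a finite nonempty list of distinct duration vectors ${\bf t}^{(q)}$, with real coefficients $c_q\ne0$, such that
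\begin{equation}
\sum_qc_qM({\bf t}^{(q)})=0
\label{eq:null}
\end{equation}
for every sample whose clusters have at most $n$ superspins. As for the usual ZFC test, we require this for every $\tau_0$, all transfers and every readout. By (ii), it makes no difference if the parameters are restricted to an open range of realistic values.

\medskip\noindent
{\bf (B)} {\it A null test for size $n$ has at least $d=2^{n-1}$ stops at one common temperature, and at least $2\,d!$ runs. If its durations are integer multiples of a unit $t_*$, it is a linear combination of tests of the type $W_d$.}
\medskip

In a test of the type $W_d$, one starts from fixed durations and adds the permuted times $0,t_*,\dots,(d-1)t_*$ to $d$ stops of equal temperature. The extra time $\tw=t_*$ is spent in the first of these stops or in a fixed earlier one. The proof of (A) covers these variants.

We derive (B) by studying the zeros of
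\begin{equation}
\Phi(y_1,\dots,y_m)=\sum_qc_q\exp\Big(-\sum_jy_jt_j^{(q)}\Big).
\end{equation}
The main task is to show that clusters are varied enough to force these zeros, although they have only $O(n^2)$ parameters and $2^{n-1}$ states.

\medskip
{\it Step 1: the span of the transfers.}
Call a cluster with $n\ge2$ {\it nondegenerate} if $E_i(a)\ne E_j(b)$ for all $a,b$ whenever $i\ne j$. For given couplings this holds for almost all barriers. Let $\cal A$ be the linear span of all transfers of such a cluster. We claim that
\begin{equation}
\ket{v}\bra{w}\in{\cal A}\quad\text{for all $v\in Z$ and all $w$.}
\label{eq:alg}
\end{equation}

The space $\cal A$ is a finite-dimensional algebra containing $1$ and every $e^{tL(T)}$, so it contains $L(T)$. By (i), it contains the coefficient of each Arrhenius factor in Eq.~(\ref{eq:L}). By nondegeneracy these coefficients are the operators $(F_i-1)X$, where $X$ projects on one value of $E_i$. Summing over the values gives $F_i\in\cal A$.

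The largest value of $E_i$ occurs exactly when all bonds at $i$ are satisfied. Conjugation by the flip of a neighbor $j$ reverses the condition on the bond $ij$ only. Hence, for any state $a$, we have $(F_i-1)X_i\in\cal A$, where $X_i$ projects on the states in which $S_iS_j$ has the same value as in $a$ for every bond at $i$.

Number the superspins, starting from any one, so that each later one has a bond to an earlier one. Then $X_1\cdots X_{k-1}F_kX_k=0$ for $k\ge2$, because $F_k$ reverses that bond. Also $X_1\cdots X_n=\ket{a}\bra{a}$, because the cluster is connected. Therefore
\begin{equation}
(F_1-1)X_1\cdots(F_n-1)X_n=\pm(F_1-1)\ket{a}\bra{a}.
\end{equation}
Multiplying by flips from the left, we obtain $(F_i-1)\ket{b}\bra{a}\in\cal A$ for all $i,a,b$. The vectors $(F_i-1)\ket{b}$ span $Z$, which proves Eq.~(\ref{eq:alg}).

Transfers with $d^2$ steps already span $\cal A$. Indeed, the span grows strictly with the number of steps until it stops growing for good, and its dimension is at most $d^2$.

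\medskip
{\it Step 2: selection of modes.}
Suppose that Eq.~(\ref{eq:null}) holds for all transfers and all one-step readouts of one nondegenerate cluster whose moments are not all zero. A readout of duration $u$ gives, to first order in $u$ and $h$,
\begin{equation}
f(a)=\frac{hu}{\tau_0T}\sum_i\mu_i^2e^{-E_i(a)/T}.
\end{equation}
Each $E_i$ takes at least two values. By nondegeneracy and (i), $f$ is then not constant for a suitable readout, and there is $v\in Z$ with $\langle f|v\rangle=1$.

Equation~(\ref{eq:M}) is linear in each transfer, so Eq.~(\ref{eq:null}) remains true for any $U_j\in\cal A$. Choose $0\le l\le m$ and modes $k_{l+1},\dots,k_m$, each at the temperature of its stop, and read $\ket{\phi_{k_{m+1}}}$ as $\ket{v}$. Put
\begin{equation}
U_j=\begin{cases}1,&j<l,\\ \ket{\phi_{k_{l+1}}}\bra{1},&j=l,\\ \ket{\phi_{k_{j+1}}}\bra{\psi_{k_j}},&j>l.\end{cases}
\end{equation}
Then Eq.~(\ref{eq:M}) becomes $\prod_{j>l}e^{-\lambda_{k_j}(T_j)t_j}$, and
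\begin{equation}
\Phi\big(0,\dots,0,\lambda_{k_{l+1}}(T_{l+1}),\dots,\lambda_{k_m}(T_m)\big)=0.
\label{eq:modes}
\end{equation}

\medskip
{\it Step 3: clusters with separated rates.}
For any $n$, any $R>1$ and any finite set of temperatures, there is a cluster of size $n$ whose rates differ pairwise by factors larger than $R$ at each temperature. We use induction on $n$, the case $n=1$ being empty.

Add a superspin $0$ with couplings $J_{0j}=2^jJ$, $j=1,\dots,n$. The numbers $g_a=|\sum_jJ_{0j}S_j|$ are different for the $d$ old states. We fix $J$ so large that the numbers $\cosh(g_a/T)$ differ by factors larger than $R$.

Now let $K_0\to-\infty$. The generator is self-adjoint with respect to a Boltzmann weight that does not depend on $K_0$. Hence $d$ rates diverge as $\tau_0^{-1}e^{-K_0/T}\cosh(g_a/T)$. The other $d$, including zero, tend to the min-max values of the Rayleigh quotient
\begin{equation}
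\frac{\sum_{S,i}e^{-H/T}w_i(S)\,[\varphi(F_iS)-\varphi(S)]^2}{2\sum_Se^{-H/T}\varphi(S)^2}
\end{equation}
on even functions $\varphi$ independent of $S_0$. With $G=\sum_j|J_{0j}|$, the new couplings change each Boltzmann factor and each old flip rate by a factor between $e^{-G/T}$ and $e^{G/T}$. The min-max values thus lie within factors $e^{\pm3G/T}$ of the old rates. The induction closes if we take an old cluster with ratios above $Re^{6G/T_{\min}}$.

Finally we add a large constant $K$ to all barriers. This makes them positive and multiplies $L(T)$ by $e^{-K/T}$, so rates at different temperatures become separated too. A small change of the barriers makes the cluster nondegenerate.

\medskip
{\it Step 4: the zeros of $\Phi$.}
Call a real vector $y$ {\it admissible} if, for some $l$, its first $l$ entries are zero and its remaining entries take at most $d-1$ values at each temperature. For a null test,
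\begin{equation}
\Phi(y)=0\quad\text{for every admissible $y$.}
\label{eq:zeros}
\end{equation}
For $n=1$ this says $\sum_qc_q=0$. It holds because $M$ does not depend on the durations and need not vanish.

For $n\ge2$, label the values of the remaining entries as $z_{T,k}$ with $k\le d-1$. Then $\Phi(y)=\sum_qc_qe^{-z\cdot\theta_q}$, where the component $(T,k)$ of $\theta_q$ is the total duration of the stops with that label in run $q$. Take the cluster of Step 3, with rate vector $\lambda$. For large $R$, different vectors $\theta_q$ give different numbers $\lambda\cdot\theta_q$, since the fastest rate at which two of them differ dominates.

Changing $\tau_0$ multiplies $\lambda$ by any $\zeta>0$, so Eq.~(\ref{eq:modes}) gives $\sum_qc_qe^{-\zeta\lambda\cdot\theta_q}=0$ for all such $\zeta$. By (i), the $c_q$ sum to zero within each group of equal $\theta_q$. This proves Eq.~(\ref{eq:zeros}).

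\medskip
{\it Step 5: the numbers of stops and runs.}
In the definition of admissibility, replace $d-1$ by a separate limit $r_T\ge0$ for each temperature. We show by induction on $m$ that, if $\Phi\not\equiv0$ vanishes on admissible vectors, then for some $T$ there are at least $r_T+1$ stops at $T$ and $\Phi$ has at least $2(r_T+1)!$ terms. For $m=0$ no such $\Phi$ exists.

Let $T=T_m$. If $r_T=0$ the claim holds, because $\Phi(0)=0$ requires two terms. Otherwise write
\begin{equation}
\Phi=\sum_{\nu=1}^pe^{-y_ms_\nu}\Phi_\nu(y_1,\dots,y_{m-1}),
\end{equation}
with distinct $s_\nu$ and $\Phi_\nu\not\equiv0$.

If $p\le r_T$, note that every admissible $(y_1,\dots,y_{m-1})$ has at least $r_T$ admissible extensions $y_m$. By (i), all $\Phi_\nu$ vanish at such a point, and the induction hypothesis for $\Phi_1$ gives the claim.

If $p\ge r_T+1$, lower $r_T$ by one for the first $m-1$ stops. A vector that is still admissible can be extended by any $y_m$, so all $\Phi_\nu$ vanish on it. The induction hypothesis supplies a temperature for each $\Phi_\nu$. If one of these differs from $T$, it serves for $\Phi$ as well. Otherwise there are at least $r_T$ earlier stops at $T$, and each $\Phi_\nu$ has at least $2\,r_T!$ terms. Then $\Phi$ has at least $2(r_T+1)!$ terms.

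Taking all $r_T=d-1$ gives the first part of (B).

\medskip
{\it Step 6: all null tests.}
For commensurate durations, $\Phi$ is a polynomial $Q$ in $x_j=e^{-y_jt_*}$. Up to sign, the tests of the type $W_d$ correspond to monomial multiples of
\begin{equation}
(x_{j_0}-1)\prod_{1\le\nu<\nu'\le d}(x_{j_\nu}-x_{j_{\nu'}}),
\label{eq:gen}
\end{equation}
where $j_0\le j_1<\dots<j_d$ and $T_{j_1}=\dots=T_{j_d}$. We show by induction on $m$ that Eq.~(\ref{eq:zeros}) puts $Q$ in the ideal generated by these polynomials.

Write $Q=Q(1,x_2,\dots,x_m)+(x_1-1)Q'$. The first term vanishes at the admissible points of the last $m-1$ stops, so it lies in the ideal by induction. It then vanishes at all admissible points, and so does $(x_1-1)Q'$. Taking $l=0$ and using continuity, we see that $Q'$ vanishes whenever the variables of each temperature take at most $d-1$ values. As $Q'$ is a polynomial, this extends from positive to arbitrary values.

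We now use the theorem of Kleitman and Lov\'asz:\cite{Lovasz} the polynomials vanishing at all points with at most $d-1$ distinct coordinates form the ideal generated by the Vandermonde products of $d$ variables. We apply it to each temperature, the vanishing ideal of a Cartesian product being generated by those of its factors. Thus $Q'$ is a polynomial combination of the Vandermonde factors in Eq.~(\ref{eq:gen}), and $(x_1-1)Q'$ lies in the ideal, with $j_0=1$. This completes the proof of (B).

\medskip
The shortest null tests for $n=1,2,3,4$ therefore have exactly $2$, $4$, $48$ and $80640$ runs. Moreover, the familiar multiple-memory protocol, with one stop at each of several temperatures, contains no null test even for pairs.

\section{Slow Dynamics in Interacting Superspin Systems}
\label{sec:3}

\subsection{Arbitrary couplings}

We next show that larger clusters do give a signal. No genericity is required of the couplings. They may be dipolar, of the $\pm J$ type, or those of a chain.

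\medskip\noindent
{\bf (C)} {\it Fix any couplings whose largest cluster has $n$ superspins. Fix $m<d=2^{n-1}$, distinct $t_1,\dots,t_m$ and $\tw>0$. Let each transfer have at least $d^2$ steps. Then $W_m\ne0$ for almost all barriers, moments, stop temperatures, and parameters of the transfers and the readout.}
\medskip

By (ii) we need only one example. We set the moments to zero outside one largest cluster and take them nonzero inside it. Its zero-field flip rates are $\gamma_i\exp(-\kappa S_i\sum_jJ_{ij}S_j)$, where $\gamma_i=e^{-K_i/T}/2\tau_0$ and $\kappa=1/T$ can be treated as independent variables.

At $\kappa=0$ the modes are the products of an even number of the $S_i$, with rates $2\sum\gamma_i$ summed over the factors. These are all different if $\gamma_i\propto2^i$. The discriminant of the characteristic polynomial of $L$ is analytic in $(\gamma_i,\kappa)$, and hence it is nonzero almost everywhere. We can thus choose the barriers and the stop temperature so that the cluster is nondegenerate and its $d-1$ rates are distinct.

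If $W_m$ vanished for all transfers and readouts, Eq.~(\ref{eq:modes}) with $l=0$ and $k_j=j$ would give
\begin{equation}
(e^{-\lambda_1\tw}-1)\det\big[e^{-\lambda_jt_i}\big]_{i,j=1}^m=0.
\end{equation}
This contradicts (i), and (C) follows.

Together, (A) and (C) show that the first vanishing signal of a generic sample is exactly $W_{2^{n-1}}$. For $m=1$ they identify what the usual ZFC memory detects in this model: it is generically present if and only if some coupling is nonzero.

The signal need not be small, as a limiting case with $n=3$ shows. Let a core of moment $\mu_0$ be blocked in zero field. Couple it with strength $J>0$ to two satellites of negligible moment, which are not coupled to each other. The two bonds then evolve independently. The probability $q_k$ that bond $k$ is unsatisfied relaxes at a rate $\lambda_k$ towards $q(T)=1/(1+e^{2J/T})$.

For the readout we use a strong field at low temperature, which leaves the satellites blocked and reverses an opposing core only if both bonds are unsatisfied. Then $M=\mu_0q_1q_2$. Between two stops at $T$ we visit $T'$, long enough to equilibrate satellite 2 but too briefly to affect the much slower satellite 1. This gives $q_1=q(T)+\delta e^{-\lambda_1(t_1+t_2)}$ and $q_2=q(T)+\delta'e^{-\lambda_2t_2}$, with $\delta=\frac12-q(T)$ and $\delta'=q(T')-q(T)$. Hence
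\begin{align}
W_2={}&\mu_0\,\delta\delta'\,(1-e^{-\lambda_1\tw})\,e^{-\lambda_1(t_1+t_2)}\nonumber\\
&\times(e^{-\lambda_2t_1}-e^{-\lambda_2t_2}).
\end{align}
For $t_1\ll\lambda_2^{-1}\ll t_2\ll\lambda_1^{-1}\ll\tw$ this tends to $\mu_0\delta\delta'$, a finite fraction of the saturation moment.

\subsection{Random energy model}

Reference~\onlinecite{Sasaki} describes a superspin glass by the random energy model (REM) with activated dynamics.\cite{Bouchaud} For infinitely many states, the distribution of the barrier $E\ge0$ of the occupied state obeys
\begin{equation}
\partial_tp=L(T)p=-\Gamma(E)p(E)+\rho(E)\int\Gamma p\,dE'.
\label{eq:REM}
\end{equation}
Here $\Gamma(E)=\tau_0^{-1}e^{-E/T}$ and $\rho(E)=T_{\rm c}^{-1}e^{-E/T_{\rm c}}$, and initially $p=\rho$. We only assume that the readout function $f(E)$ is bounded, continuous and not constant. A constant $f$ would give no ZFC memory at all. Very simple transfers now suffice.

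\medskip\noindent
{\bf (D)} {\it Quench the REM to $T$, and let the $j$th stop at $T$ be followed by one step of duration $u_j$ at temperature $T_j'$. For every $m$, one has $W_m\ne0$ for almost all $t_j$, $\tw$, $u_j$ and $T_j'$.}
\medskip

The generators are bounded operators on finite signed measures and are analytic in the temperature, so (ii) still applies. We differentiate $W_m$ once in each of $\tw,u_1,\dots,u_m$ at zero and use
\begin{equation}
L(T')p=\tau_0^{-1}\int p(dE)\,e^{-E/T'}(\rho-\delta_E).
\end{equation}
The result is $\tau_0^{-m}\int\prod_je^{-E_j/T_j'}\,d\nu$, with the finite signed measure
\begin{align}
d\nu={}&[\bar f-f(E_m)]\sum_\sigma{\rm sgn}\,\sigma\;[e^{t_{\sigma(1)}L}L\rho](dE_1)\nonumber\\
&\times\prod_{j=2}^m[e^{t_{\sigma(j)}L}(\rho-\delta_{E_{j-1}})](dE_j),
\end{align}
where $L=L(T)$ and $\bar f=\int f\rho\,dE$. By uniqueness of the Laplace transform it is enough to show $\nu\ne0$.

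Where the $E_j$ are distinct, the $j$th factor has a continuous density $\rho(E_j)g_j(t_{\sigma(j)})$. There $\nu$ has the density
\begin{equation}
[\bar f-f(E_m)]\,\det[g_j(t_i)]\,\prod_j\rho(E_j).
\label{eq:density}
\end{equation}
For an initial measure $v$ of total mass zero, the Laplace transform of Eq.~(\ref{eq:REM}) in time is $\hat p=(v+Y\rho)/(z+\Gamma)$. The number $Y$ is fixed by $\int\hat p=0$. With $\Gamma_j=\Gamma(E_j)$ and $C(z)=\int\rho\,dE/(z+\Gamma)$, this yields
\begin{align}
C(z)\,\hat g_1(z)&=\frac1{z+\Gamma_1}-C(z),\\
C(z)\,\hat g_j(z)&=\frac1{(z+\Gamma_{j-1})(z+\Gamma_j)},\quad j\ge2.
\end{align}

The rational functions in the second line are linearly independent, since each has a pole that the earlier ones lack. The first line is not rational, because $C$ has a cut on $[-1/\tau_0,0]$. Hence $g_1,\dots,g_m$ are linearly independent, and $\det[g_j(t_i)]\ne0$ for some times $t_i$. If we choose the $E_j$ with $f(E_m)\ne\bar f$, the density (\ref{eq:density}) is nonzero on an open set. This proves (D).

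By (A), no ensemble of independent clusters of bounded size reproduces the ZFC memory effects of the REM, however its parameters are distributed.

\subsection{Weak couplings between clusters}

Dipolar couplings never vanish exactly, so we also need to know that (A) is stable. Divide the sample into groups of at most $n$ superspins. Suppose that, for every $i$ and every temperature used, the sum of $|J_{ij}|$ over $j$ outside the group of $i$ is at most $\epsilon T$. Let each run have at most $\ell$ steps, counting the stops and the readout. Let $\pi_{\min}$ be a lower bound on the Boltzmann probabilities $\pi(S)$ of the isolated groups in all these steps. Then for $m\ge2^{n-1}$,
\begin{equation}
\frac{|W_m|}{\sum_i|\mu_i|}\le\frac{4\,m!\,\ell\,(2^n-1)}{\pi_{\min}}\,(e^\epsilon-1).
\label{eq:stable}
\end{equation}
The constant is crude, but it does not depend on the sample size, the barriers or the waiting times.

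To derive this, fix a run and a group. Let $\varphi(t,S)$ be the mean final moment of the isolated group, given its configuration $S$ at time $t$. The outside couplings multiply its flip rates $w_i$ by factors between $e^{-\epsilon}$ and $e^\epsilon$. By the backward equation for $\varphi$, the average in the coupled sample obeys
\begin{equation}
\Big|\frac{d\langle\varphi\rangle}{dt}\Big|\le(e^\epsilon-1)\max_S\frac{\sum_i|I_i(S)|}{\pi(S)},
\label{eq:drift}
\end{equation}
where $I_i(S)=\pi(S)w_i(S)[\varphi(F_iS)-\varphi(S)]$.

Detailed balance gives $I_i(F_iS)=-I_i(S)$, and the backward equation reads $\sum_iI_i=-\pi\,\partial_t\varphi$. Fix $S$ and sum this equation over the configurations where $\varphi\le\varphi(S)$. The internal terms cancel. The remaining ones are nonnegative and include all positive $I_i(S)$. Since $\sum\pi\,\partial_t\varphi=0$, their sum is at most $\frac12\sum\pi|\partial_t\varphi|$. The configurations where $\varphi\ge\varphi(S)$ give the same bound for the negative $I_i(S)$. Therefore
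\begin{equation}
\sum_i|I_i(S)|\le\sum_{S'}\pi(S')\,|\partial_t\varphi(t,S')|.
\end{equation}

Within one step, $\partial_t\varphi(t,S')$ is a sum of at most $2^n-1$ real exponentials. By (i), $\varphi(t,S')$ has at most $2^n-1$ monotone pieces, each of height at most $2\sum_{i\in\rm group}|\mu_i|$. We now integrate Eq.~(\ref{eq:drift}) and sum over the steps, the groups and the $2\,m!$ runs. The isolated groups give $W_m=0$ by (A), and Eq.~(\ref{eq:stable}) follows.

\section{Summary}
\label{sec:4}

We have determined what null tests based on ZFC waiting times can establish about the number of interacting superspins. For independent clusters of at most $n$ superspins we have found that
\begin{itemize}
\item[a)] ZFC memory and a decreasing FC magnetization both occur already for $n=2$.
\item[b)] The signal $W_m$ vanishes for $m\ge2^{n-1}$, for any polydispersity and any probing field.
\item[c)] No null test has fewer stops or runs than $W_{2^{n-1}}$, and for commensurate times the tests of this type span all others.
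\end{itemize}
For larger interacting systems we have found that
\begin{itemize}
\item[1)] For every coupling matrix, the first $W_m$ that vanishes generically gives the size of the largest cluster.
\item[2)] The REM violates the test for every $m$.
\item[3)] Residual couplings of relative strength $\epsilon$ between small clusters give a signal of at most order $\epsilon$, uniformly in time and sample size.
\end{itemize}

These results have definite limits. The tests bound the size of interacting clusters and do not establish a phase transition, since (C) applies to a paramagnetic chain as well. Result (B) concerns linear equalities among runs with different waiting times, and leaves room for inequalities or for tests that vary the field. Our work is entirely analytical, and we have not estimated $W_m$ for a real superspin glass. If aging is strictly cumulative, $M$ depends only on $\sum_jt_j$ and $W_m=0$ for $m\ge2$. Temperature-shift experiments on the Fe-N superspin glass found no deviation from cumulative aging,\cite{Jonsson} so the transfers would have to reach beyond that regime.

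Within these limits, the four runs of $W_2$ are the shortest null test that can exclude every ensemble of single particles and pairs. They need the same equipment as the usual ZFC memory experiment.

\end{document}
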